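\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{question}[conj]{Question}
\newtheorem*{defn}{Definition}

\DeclareMathOperator\cyc{Cyc}

\begin{document}

\title{Sharp Degree Bounds for Cyclic Cover Time and\\ Minimum Resistance Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How long can a random walk need to visit the vertices of a graph in the
best fixed cyclic order, if all we know is the degree sequence? Let the
graph have $m$ edges and put $W=\sum_v 1/(d_v+1)$. In 1996 Coppersmith,
Feige and Shearer showed that some spanning tree has total effective
resistance at most $\frac{10}{3}W$, and hence that this cyclic cover time
is at most $\frac{10}{3}\cdot 2mW$.

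We find the best constant in each of these bounds, and the two answers
are different. For cyclic cover time the constant is $3$, which is also
best possible for the ordinary cover time. For spanning trees it is
$16/5$. The extremal graphs for the second problem combine a cubic tree
with large cliques, and beat both the path and the chain of cliques.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a connected simple graph with $n\ge2$ vertices and $m$ edges,
and let $H(u,v)$ be the expected time that simple random walk takes to
get from $u$ to $v$. The \emph{cyclic cover time} of $G$ is
\[
\cyc(G)=\min\big(H(v_1,v_2)+\dots+H(v_{n-1},v_n)+H(v_n,v_1)\big),
\]
the minimum being over all orderings of the vertices. It is an upper
bound for the cover time, which is the expected time to visit every
vertex from the worst starting point.

A closely related quantity comes from regarding each edge as a unit
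resistor. Give each edge a weight equal to the effective resistance
between its ends, and let $\sigma(G)$ be the least weight of a spanning
tree of $G$. Going round such a tree shows that $\cyc(G)\le 2m\sigma(G)$.

Coppersmith, Feige and Shearer~\cite{CFS} discovered that the degrees
$d_v$ determine both quantities up to a constant factor. With
\[
W=W(G)=\sum_{v}\frac1{d_v+1},
\]
they showed that $\sigma(G)$ has order $W$ and that $\cyc(G)$ has order
$2mW$. Their upper bounds are
\begin{equation}\label{e:cfs}
\sigma(G)\le\frac{10}{3}W\qquad\text{and}\qquad
\cyc(G)\le\frac{10}{3}\cdot 2mW.
\end{equation}
A long path shows that neither constant can be less than $3$. As far as
we know, the best constants have not been found since. We determine both
of them.

\begin{theorem}\label{t:cyc}
Every connected simple graph with at least two vertices satisfies
\[
2mW\le\cyc(G)\le 3\cdot 2mW-3m.
\]
The constants $1$ and $3$ multiplying $2mW$ are best possible. The
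constant $3$ remains best possible if $\cyc(G)$ is replaced by the cover
time.
\end{theorem}

One might hope to prove this by showing that $\sigma(G)\le 3W$. That
inequality holds for regular graphs, and it is asymptotically tight for
two quite different families, paths and chains of large cliques. However,
a mixture of low and high degrees does better than either family.

\begin{theorem}\label{t:tree}
Every connected simple graph with at least two vertices satisfies
\[
W\le\sigma(G)\le\frac{16}{5}W-\frac65 .
\]
The constants $1$ and $16/5$ multiplying $W$ are best possible.
\end{theorem}

\noindent
The lower bounds in these theorems follow at once from an inequality
in~\cite{CFS}; the new results are the upper bounds.

Since $16/5>3$, the proof of Theorem~\ref{t:cyc} has to gain something by
taking shortcuts. To measure the gain we replace each vertex by the
uniform distribution on its closed neighbourhood. This splits every
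effective resistance into a local term at each end and a squared
Euclidean distance. A well chosen ordering pays for the local term of a
vertex only twice, however often the walk round the tree passes through
it. For Theorem~\ref{t:tree} we prove a stronger statement about rooted
graphs, which has the advantage that it can be checked one block at a
time.

\subsubsection*{Motivation}

Bounding the cover time by means of a spanning tree goes back to
Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{AKLLR}. Kahn, Linial,
Nisan and Saks~\cite{KLNS} used the method to show that regular graphs
are covered in time $O(n^2)$. The bound~\eqref{e:cfs} explains this
result, since $2mW/n^2$ is a measure of how irregular the graph is. David
and Feige~\cite{DF} later used a related spanning tree argument for walks
with a local bias. The cover time itself is determined up to a constant
factor by the Gaussian free field~\cite{DLP}, but that estimate needs the
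whole graph, while~\eqref{e:cfs} needs only the degrees.

The value of the constant matters for extremal questions. Feige proved,
by two different arguments, that the cover time is at most
$\frac4{27}n^3+o(n^3)$ for all graphs~\cite{F1} and at most $2n^2$ for
regular graphs~\cite{F2}. Neither follows from~\eqref{e:cfs}. Our
estimates give the first with an error term of $O(n^2)$. They also extend
the second to cyclic cover time and to irregular graphs, up to a factor
which tends to $1$ as the minimum degree grows.

\subsubsection*{Layout of the Paper}

The standard results that we use, on electrical networks and on joins,
are listed in Appendix~A. Section~\ref{s:defns} fixes the notation and
turns the cyclic cover time into a travelling salesman problem.
Section~\ref{s:background} contains the lower bounds and the examples
which show that our constants are best possible.

In Section~\ref{s:split} we establish the splitting of resistance
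described above. We prove the upper bound of Theorem~\ref{t:cyc} in
Section~\ref{s:tours}, apart from one elementary calculation which is in
Appendix~B, and the upper bound of Theorem~\ref{t:tree} in
Section~\ref{s:trees}. Section~\ref{s:consequences} gives the two
applications just mentioned, and Section~\ref{s:open} lists some
questions that remain.

\section{Definitions and Notation}\label{s:defns}

Graphs are simple and connected unless we say otherwise. We write
$R_{uv}$ for the effective resistance between $u$ and $v$, and
\[
w_v=\frac1{d_v+1},\qquad\text{so that}\qquad d_vw_v=1-w_v .
\]
For an edge $e=uv$ we put
\[
R_e=R_{uv},\qquad s_e=w_u+w_v,\qquad \delta_e=R_e-s_e .
\]
We call $\delta_e$ the \emph{excess} of $e$. Note that $R_e\le1$.

A \emph{tour} is a cyclic ordering of the vertices, and its \emph{length}
is the sum of the resistances between consecutive vertices. Let $\tau(G)$
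be the least length of a tour. Thus $\tau(K_2)=2$, and we set
$\tau(K_1)=0$. The sum of the hitting times round a tour is the same in
both directions, and $H(u,v)+H(v,u)=2mR_{uv}$. Therefore
\begin{equation}\label{e:cyc-tau}
\cyc(G)=m\,\tau(G),
\end{equation}
and the inequalities of Theorem~\ref{t:cyc} say that
$2W\le\tau(G)\le 6W-3$.

All our tours are obtained in the following way. Take a connected
multigraph on $V(G)$ in which every degree is even; its edges need not be
edges of $G$. Follow an Euler circuit and skip repeated vertices. As
resistance is a metric, the length of the resulting tour is at most the
sum of $R_{uv}$ over the edges $uv$ of the multigraph. We call this
\emph{shortcutting} the multigraph.

\section{Background and Examples}\label{s:background}

We begin with two facts from~\cite{CFS}. For distinct vertices $u$ and
$v$ we have
\begin{equation}\label{e:local}
R_{uv}\ge w_u+w_v
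\end{equation}
(this is also a consequence of Lemma~\ref{l:split} below), so every
excess is non-negative. Foster's identity $\sum_eR_e=n-1$ gives the total
excess:
\begin{equation}\label{e:excess}
\sum_e\delta_e=n-1-\sum_vd_vw_v=W-1 .
\end{equation}

Summing~\eqref{e:local} round a tour gives $\tau(G)\ge2W$, and summing it
over a spanning tree gives $\sigma(G)\ge W$. The first bound is attained
by the complete graph $K_r$, in which $W=1$ and every resistance is
$2/r$. For the second, every edge of $K_{a,b}$ has resistance
$(a+b-1)/ab$, so
\[
\sigma(K_{a,b})=\frac{(a+b-1)^2}{ab}\qquad\text{and}\qquad
W(K_{a,b})=\frac b{a+1}+\frac a{b+1}.
\]
The ratio tends to $1$ if $b=a^2$ and $a\to\infty$.

It is instructive to see where $10/3$ comes from, so we include a quick
derivation. For every edge $e=uv$,
\[
R_e^2\le\frac43\delta_e+\frac{2w_u}{d_u}+\frac{2w_v}{d_v}.
\]
By convexity in $R_e$ it is enough to check the values $R_e=s_e$ and
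$R_e=1$. The first follows from $s_e^2\le2w_u^2+2w_v^2$. At the second,
the right side exceeds the left by the sum, over the two ends of $e$, of
$\frac{(d-3)(d-4)}{6d(d+1)}\ge0$. Now a uniformly random spanning tree
contains $e$ with probability $R_e$. Hence, by~\eqref{e:excess},
\begin{equation}\label{e:ten-thirds}
\sigma(G)\le\sum_eR_e^2\le\frac43(W-1)+2W<\frac{10}3W .
\end{equation}

We turn to graphs for which $\sigma$ and $\tau$ are large. Resistances
add across a cut vertex, and it follows that both $\sigma$ and $\tau$ are
sums over the blocks of the graph. A block $K_r$, with $r\ge2$,
contributes $2-2/r$ to $\sigma$ and $2$ to $\tau$. This makes the
following examples easy to evaluate. We do not claim that they are new.

The path on $n$ vertices has $W=(n+1)/3$, $\sigma=n-1$ and $\tau=2n-2$.
So $\tau=6W-4$, and the constant $3$ in Theorem~\ref{t:cyc} cannot be
lowered. To see the same for the cover time, attach a path with $\ell$
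edges to a vertex of $K_r$. In this lollipop $W\le\ell/3+2$, and the
hitting time from the attachment vertex to the end of the path is
\begin{equation}\label{e:lollipop}
\ell r(r-1)+\ell^2=\ell(2m-\ell).
\end{equation}
For $r=\ell\to\infty$ this is at least $(3-o(1))\,2mW$.

Next, join $p$ copies of $K_r$ in a chain by $p-1$ bridges. Here
$W\le p$, while
\begin{equation}\label{e:chain}
\sigma=3p-1-2p/r\qquad\text{and}\qquad\tau=4p-2 .
\end{equation}
When $p$ and $r$ are large, $\sigma/W$ is again close to $3$.

Finally, take a tree with $p$ leaves and $p-2$ vertices of degree $3$,
and identify each leaf with a vertex of its own copy of $K_r$. There are
$2p-3$ bridges, so
\[
\sigma=4p-3-2p/r\qquad\text{and}\qquad W\le\frac{p-2}4+p .
\]
Letting $p,r\to\infty$ shows that the constant $16/5$ in
Theorem~\ref{t:tree} cannot be lowered. It remains to prove the two upper
bounds.

\section{Splitting the Resistance}\label{s:split}

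Let $L$ be the Laplacian of $G$, let $L^+$ be its pseudoinverse, and let
$\mathbf 1_v$ be the indicator vector of $v$. The formula
$\|x\|^2=x^{T}L^+x$ defines a Euclidean norm on the vectors whose entries
sum to zero, and $R_{uv}=\|\mathbf 1_u-\mathbf 1_v\|^2$.

\begin{defn}
For a vertex $v$, let $\mu_v$ be the uniform probability vector on the
set consisting of $v$ and its neighbours.
\end{defn}

The next identity is the analogue, for closed neighbourhoods, of the one
behind the amplified commute distance of von Luxburg, Radl and
Hein~\cite{LRH}.

\begin{lemma}\label{l:split}
If $u$ and $v$ are distinct vertices then
\[
R_{uv}=w_u+w_v+\|\mu_u-\mu_v\|^2+
\begin{cases}
(w_u-w_v)^2&\text{if $uv$ is an edge,}\\
w_u^2+w_v^2&\text{otherwise.}
\end{cases}
\]
In particular $\|\mu_u-\mu_v\|^2\le\delta_e$ for every edge $e=uv$, and
for all distinct $u$ and $v$,
\begin{equation}\label{e:split}
R_{uv}\le(w_u+w_u^2)+(w_v+w_v^2)+\|\mu_u-\mu_v\|^2 .
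\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_v=\mathbf 1_v-w_vL\mathbf 1_v$. So, with
$x=w_u\mathbf 1_u-w_v\mathbf 1_v$,
\[
\|\mu_u-\mu_v\|^2=\|\mathbf 1_u-\mathbf 1_v-Lx\|^2
=R_{uv}-2(w_u+w_v)+x^TLx .
\]
Here $x^TLx$ equals $d_uw_u^2+d_vw_v^2$, with a further $2w_uw_v$ if $uv$
is an edge. Substituting $d_uw_u^2=w_u-w_u^2$, and likewise for $v$,
gives the identity.
\end{proof}

A squared distance does not satisfy the triangle inequality, so we can
only afford shortcuts which skip a bounded number of edges. These are
provided by Sekanina's theorem~\cite{Sek} that the cube of a tree is
Hamiltonian, which was used for a similar purpose by Andreae and
Bandelt~\cite{AB}. We include the short argument.

\begin{lemma}\label{l:cube}
Let $T$ be a subtree of $G$ with at least two vertices. Then $V(T)$ has a
cyclic ordering whose length, measured by resistance in $G$, is at most
\[
2\sum_{v\in V(T)}(w_v+w_v^2)+6\sum_{e\in E(T)}\delta_e .
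\]
\end{lemma}

\begin{proof}
Root $T$ and consider the closed depth-first walk, which uses each edge
twice. Mark the first occurrence of each vertex of even depth and the
last occurrence of each vertex of odd depth. If an occurrence of a vertex
of odd depth is unmarked, then the walk goes next to a new child, and
that occurrence is marked. The parity of the depth alternates along the
walk, so among any three consecutive positions at least one is marked.

The marks therefore give a cyclic ordering of $V(T)$, and cut the walk
into segments of at most three edges. If a segment runs from $u$ to $v$
then, by the Cauchy--Schwarz inequality and Lemma~\ref{l:split},
$\|\mu_u-\mu_v\|^2$ is at most three times the sum of the excesses along
it. Now sum~\eqref{e:split} over the segments.
\end{proof}

\section{Tours}\label{s:tours}

\subsection{Two Constructions}

Both constructions start from a uniformly random spanning tree. The first
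is efficient where the degrees are large.

\begin{lemma}\label{l:first}
Let $U$ be a set of vertices and let $F$ be a set of edges with both ends
in $U$. Then
\[
\tau(G)\le2\sum_{v\in U}(w_v+w_v^2)+6\sum_{e\in F}R_e\delta_e
+2\sum_{e\notin F}R_e^2 .
\]
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree, and consider the forest formed by its edges
in $F$. On each component with at least two vertices, place the cycle
given by Lemma~\ref{l:cube}. Add two copies of every edge of $T$ that is
not in $F$. This multigraph is connected and has even degrees, so
shortcutting gives
\[
\tau(G)\le2\sum_{v\in U}(w_v+w_v^2)+6\sum_{e\in E(T)\cap F}\delta_e
+2\sum_{e\in E(T)\setminus F}R_e .
\]
Take the expectation over a uniformly random $T$.
\end{proof}

The second construction saves on edges of large resistance, provided that
they lie in cycles. It is Christofides' parity correction~\cite{Chr},
analysed by a fractional join as in Wolsey~\cite{Wol}. Applying it to a
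random tree is an idea from the travelling salesman literature; see
Oveis Gharan, Saberi and Singh~\cite{OSS}.

\begin{lemma}\label{l:second}
If $G$ has no bridge then
\[
\tau(G)\le\sum_e\Big(R_e^2+R_e\min\{R_e,\tfrac12\}\Big).
\]
\end{lemma}

\begin{proof}
Put $y_e=\min\{R_e,\frac12\}$. Consider a cut with $j$ edges, so that
$j\ge2$. Identifying each side to a single vertex shows that every edge
of the cut has $R_e\ge1/j$, and hence $y_e\ge1/j$. Thus $y$ has total at
least $1$ on every cut.

Let $T$ be any spanning tree. By the Edmonds--Johnson theorem there is a
set $J$ of edges, with the same vertices of odd degree as $T$, such that
$\sum_{e\in J}R_e\le\sum_eR_ey_e$. Shortcutting the multigraph formed by
$T$ and $J$ gives $\tau(G)\le\sum_{e\in E(T)}R_e+\sum_eR_ey_e$. Again we
take the expectation over a uniformly random $T$.
\end{proof}

\subsection{Graphs Without Bridges}

We shall use the average of these two bounds.

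\begin{lemma}\label{l:bridgeless}
If $G$ has at least three vertices and no bridge then $\tau(G)\le6W-3$.
\end{lemma}

\begin{proof}
Every degree is at least $2$. Let $U$ be the set of vertices of degree at
least $3$. Let $F$ be the set of edges which have both ends in $U$ and
satisfy $3\delta_e\le R_e$. Averaging Lemmas~\ref{l:first}
and~\ref{l:second} gives
\begin{equation}\label{e:average}
\tau(G)\le\sum_{v\in U}(w_v+w_v^2)+\sum_ec_e,
\end{equation}
where
\[
c_e=\tfrac12R_e^2+\tfrac12R_e\min\{R_e,\tfrac12\}+
\begin{cases}
\min\{3R_e\delta_e,R_e^2\}&\text{if both ends of $e$ are in $U$,}\\
R_e^2&\text{otherwise.}
\end{cases}
\]

We allow each vertex $v$ a total of $3w_v$. From this it pays its own
term in~\eqref{e:average}, if it has one, and it divides the remainder
equally among its edges. The share that it gives to each edge is
\[
t_v=\frac12\quad\text{if $d_v=2$},\qquad\qquad
t_v=\frac{2w_v-w_v^2}{d_v}\quad\text{if $d_v\ge3$}.
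\]
We check in Appendix~B that every edge $e=uv$ satisfies
\begin{equation}\label{e:edge}
c_e\le3\delta_e+t_u+t_v .
\end{equation}
Substituting this into~\eqref{e:average} and using~\eqref{e:excess}, we
obtain $\tau(G)\le3W+3(W-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cyc}}

The term $-3$ in Lemma~\ref{l:bridgeless} is exactly what is needed to
pay for the bridges. Delete all the bridges of $G$, and let
$G_1,\dots,G_p$ be the components that remain. There are $p-1$ bridges.
Each $G_i$ is either a single vertex or a bridgeless graph on at least
three vertices, and the resistance between two of its vertices is the
same in $G_i$ as in $G$. Take a shortest tour of each $G_i$ and two
copies of each bridge. Shortcutting gives
\begin{equation}\label{e:bridges}
\tau(G)\le\sum_{i=1}^p\tau(G_i)+2(p-1).
\end{equation}

Let $b_i$ be the number of bridges meeting $G_i$. Let $W_i$ be the sum of
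$w_v$ over the vertices of $G_i$, with the degrees taken in $G$. We claim
that
\begin{equation}\label{e:piece}
\tau(G_i)\le6W_i-3+\frac{b_i}2 .
\end{equation}
If $G_i$ is a single vertex then the left side is zero, and the right
side is
\[
\frac6{b_i+1}-3+\frac{b_i}2=\frac{(b_i-2)(b_i-3)}{2(b_i+1)}\ge0 .
\]
Otherwise every degree in $G_i$ is at least $2$. Restoring one bridge
then lowers the value of $w$ at its end in $G_i$ by at most
$\frac13-\frac14=\frac1{12}$. So $W(G_i)\le W_i+b_i/12$,
and~\eqref{e:piece} follows from Lemma~\ref{l:bridgeless}.

Since $\sum_ib_i=2(p-1)$, inequalities~\eqref{e:bridges}
and~\eqref{e:piece} give
\[
\tau(G)\le6W-3p+(p-1)+2(p-1)=6W-3 .
\]
Together with~\eqref{e:cyc-tau} and Section~\ref{s:background}, this
proves the theorem.\qed

\section{Spanning Trees}\label{s:trees}

The bound~\eqref{e:ten-thirds} uses a typical spanning tree. We now
improve on it by choosing the edges of large resistance with more care.
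This is possible within a $2$-connected block, and a rooted form of the
inequality will let us put the blocks together.

\subsection{Counting Components}

Call an edge \emph{heavy} if $R_e>\frac12$ and \emph{light} otherwise,
and put $x_e=\max\{R_e-\frac12,0\}$. Let $x_v^+$ and $x_v^-$ be the
largest and smallest values of $x_e$ over the edges at $v$, and let
$X=\max_ex_e$. Thus $0\le X\le\frac12$.

\begin{lemma}\label{l:kruskal}
If $G$ is $2$-connected then
\[
\sigma(G)\le\sum_eR_e\min\{R_e,\tfrac12\}
+\frac12\sum_v(x_v^++x_v^-)-X .
\]
\end{lemma}

\begin{proof}
Let $p(t)$ be the number of components of the spanning subgraph formed by
the edges with $R_e\le t$. Every spanning tree has at least $p(t)-1$
edges with $R_e>t$, and the tree found by Kruskal's algorithm has exactly
this many for every $t$. So
\[
\sigma(G)=\int_0^1(p(t)-1)\,dt .
\]
Considering a uniformly random spanning tree shows that
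$p(t)-1\le\sum_{e:R_e>t}R_e$. Hence the integral over $[0,\frac12]$ is at
most $\sum_eR_e\min\{R_e,\frac12\}$.

If $t\ge\frac12+X$ then $p(t)=1$. Suppose that $\frac12\le t<\frac12+X$.
Let $a(t)$ be the number of vertices at which some edge has $R_e>t$, and
let $b(t)$ be the number at which every edge does. We claim that
\[
p(t)\le\tfrac12\big(a(t)+b(t)\big).
\]
If $p(t)=1$ this holds because $a(t)\ge2$. If $p(t)\ge2$, consider any
component. If it is a single vertex then it is counted by both $a(t)$ and
$b(t)$. Otherwise, since $G$ has no cut vertex, at least two of its
vertices have an edge leaving it, and both are counted by $a(t)$. This
proves the claim. Integrating the resulting bound on $p(t)-1$ from
$\frac12$ to $\frac12+X$ gives the remaining terms in the lemma.
\end{proof}

\subsection{The Rooted Inequality}

\begin{defn}
Let $f(1)=\frac65$, $f(2)=1$, and $f(d)=\frac{16}{5(d+1)}$ for $d\ge3$.
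\end{defn}

Then $f(d)\le\frac{16}{5(d+1)}$ for every $d\ge1$. The differences
$f(d)-f(d+1)$ are $\frac15,\frac15,\frac4{25},\frac8{75},\dots$, and equal
$\frac{16}{5(d+1)(d+2)}$ for $d\ge3$. So $f$ is decreasing and convex.

In the next lemma the root $\rho$ is treated as though it had one more
edge.

\begin{lemma}\label{l:rooted}
Let $G$ be a single edge or a $2$-connected graph, and let $\rho$ be any
vertex of $G$. Then
\begin{equation}\label{e:rooted}
\sigma(G)\le\sum_{v\ne\rho}f(d_v)+f(d_\rho+1)-f(1).
\end{equation}
\end{lemma}

\begin{proof}
For a single edge both sides equal $1$, so let $G$ be $2$-connected. We
first distribute the bound of Lemma~\ref{l:kruskal} among the vertices,
then show that each vertex $v$ receives at most $f(d_v)$, and finally
show that there is enough left over to pay for the root.

\subsubsection*{Step 1: Distributing the bound}

If $e=uv$ is light then $R_e+s_e\le1$, so
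\[
R_e^2-\tfrac65\delta_e=s_e^2+\delta_e\big(R_e+s_e-\tfrac65\big)
\le s_e^2=2w_u^2+2w_v^2-(w_u-w_v)^2 .
\]
If $e$ is heavy then
\[
\tfrac12R_e-\tfrac65\delta_e=\tfrac65s_e-\tfrac7{20}-\tfrac7{10}x_e .
\]
For an edge $e$ at a vertex $v$ we therefore define
\[
a_{v,e}=
\begin{cases}
2w_v^2&\text{if $e$ is light,}\\
\frac65w_v-\frac7{40}-\frac7{20}x_e&\text{if $e$ is heavy,}
\end{cases}
\]
and we put
\[
A_v=\sum_{e\ni v}a_{v,e}+\tfrac12(x_v^++x_v^-),\qquad
S_v=f(d_v)-\tfrac65w_v-A_v .
\]
By~\eqref{e:excess} we have $\frac65\sum_e\delta_e=\frac65W-f(1)$. So
Lemma~\ref{l:kruskal} gives
\[
\sigma(G)\le\sum_vf(d_v)-f(1)-S,
\]
where
\[
S=\sum_vS_v+X+\sum_{uv\text{ light}}(w_u-w_v)^2 .
\]
It is enough to show that $S\ge f(d_\rho)-f(d_\rho+1)$.

\subsubsection*{Step 2: The surplus at a vertex}

Write $Y=\frac12-X\ge0$. Fix $v$, and abbreviate $w=w_v$ and $d=d_v$.

Suppose that $d=2$. Both edges at $v$ are heavy, by~\eqref{e:degree-two}
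in Appendix~A. So
$A_v=\frac9{20}+\frac3{20}(x_v^++x_v^-)\le\frac35-\frac3{10}Y$. As
$f(2)-\frac65w=\frac35$, we get
\begin{equation}\label{e:S1}
S_v\ge\tfrac3{10}Y .
\end{equation}

Suppose instead that $d\ge3$, so that $S_v=2w-A_v$. If every edge at $v$
is light then $A_v=2dw^2$, and
\begin{equation}\label{e:S2}
S_v=2w^2 .
\end{equation}
If not, let $e$ be an edge at $v$ with $x_e=x_v^+>0$. Since
$w\le\frac14$,
\[
2w^2-\tfrac65w+\tfrac7{40}=2\big(w-\tfrac14\big)\big(w-\tfrac7{20}\big)\ge0 .
\]
Hence each of the other $d-1\ge2$ edges $e'$ at $v$, light or heavy, has
$a_{v,e'}\le2w^2-\frac7{20}x_v^-$. These edges and the term
$\frac12x_v^-$ therefore contribute at most $2(d-1)w^2=2w-4w^2$ to $A_v$.
The rest of $A_v$ is
\[
a_{v,e}+\tfrac12x_v^+=\tfrac65w-\tfrac7{40}+\tfrac3{20}x_v^+
\le\tfrac65w-\tfrac1{10}-\tfrac3{20}Y .
\]
Since $4w^2-\frac65w+\frac1{10}=(2w-\frac3{10})^2+\frac1{100}$, it follows
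that
\begin{equation}\label{e:S3}
S_v\ge\tfrac1{100}+\tfrac3{20}Y .
\end{equation}
In particular, $S_v\ge0$ in every case.

\subsubsection*{Step 3: Paying for the root}

If $G$ has a vertex of degree $2$, apply~\eqref{e:S1} to it, and
apply~\eqref{e:S1} or~\eqref{e:S3} to each of its two neighbours. This
gives $S\ge X+\frac35Y\ge\frac3{10}$, which is more than any difference
$f(d)-f(d+1)$.

So we may assume that all degrees are at least $3$, and then
$f(d_\rho)-f(d_\rho+1)\le\frac4{25}$. If there is a heavy edge, applying
\eqref{e:S3} to its two ends gives
\[
S\ge\tfrac1{50}+X+\tfrac3{10}Y\ge\tfrac{17}{100}>\tfrac4{25}.
\]

Finally, suppose that every edge is light. We use~\eqref{e:S2} at $\rho$
and at its neighbours, of which there are at least three. As
$2y^2+(z-y)^2\ge\frac23z^2$ for all real $y$ and $z$,
\[
S\ge2w_\rho^2+\sum_{u\sim\rho}\big(2w_u^2+(w_\rho-w_u)^2\big)
\ge4w_\rho^2>\frac{16}{5(d_\rho+1)(d_\rho+2)} .
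\]
The last expression is $f(d_\rho)-f(d_\rho+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:tree}}

We show that~\eqref{e:rooted} holds for every connected graph $G$ with at
least two vertices and every vertex $\rho$. Put $g(d)=f(d+1)-f(1)$. By
convexity, $f(a)+g(d)\le f(a+d)$ for all positive integers $a$ and $d$.
Applying this repeatedly gives
\begin{equation}\label{e:convex}
f(a)+g(a_1)+\dots+g(a_k)\le f(a+a_1+\dots+a_k).
\end{equation}

Root each block of $G$ at its vertex nearest to $\rho$, and add up the
bounds given by Lemma~\ref{l:rooted} for the blocks. The left sides sum
to $\sigma(G)$. A vertex $v\ne\rho$ is a non-root vertex of exactly one
block, and is the root of all the other blocks containing it. So,
by~\eqref{e:convex}, it contributes at most $f(d_v)$ to the right side.
The vertex $\rho$ is the root of every block containing it.
By~\eqref{e:convex} with $a=1$, it contributes at most
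$f(d_\rho+1)-f(1)$.

This proves~\eqref{e:rooted} for $G$. Hence
\[
\sigma(G)\le\sum_vf(d_v)-\frac65\le\frac{16}5W-\frac65 .
\]
The other assertions of the theorem were proved in
Section~\ref{s:background}.\qed

\section{Two Applications}\label{s:consequences}

The graphs which show that Theorem~\ref{t:cyc} is sharp have many
vertices of degree $2$. When the minimum degree is large the constant
falls to about $2$. By~\eqref{e:chain}, the constant for spanning trees
never falls below $3$, so here the shortcuts save a third of the length.

\begin{theorem}\label{t:mindeg}
If every degree in $G$ is at least $D\ge5$ then
\[
\cyc(G)\le\Big(2+\frac3{D-1}\Big)2mW .
\]
There is no $D$ for which the factor in brackets can be replaced by a
number less than $2$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:first} with $U=V(G)$ and $F=\{e:R_e\le\frac32s_e\}$.
Put $\theta=2/(D+1)$, so that $s_e\le\theta\le\frac13$ for every edge.
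Note that $9\theta\le2/(1-\theta)$.

If $e\in F$ then $6R_e\delta_e\le9\theta\delta_e$. If $e\notin F$, we use
the fact that $R^2/(R-s)$ is convex in $R$ for $R>s$. Its values at
$R=\frac32s$ and $R=1$ are $\frac92s$ and $1/(1-s)$, and so
$2R_e^2\le2\delta_e/(1-\theta)$. By~\eqref{e:excess},
\[
\tau(G)\le(2+\theta)W+\frac{2(W-1)}{1-\theta}
\le\Big(2+\frac1{D+1}+\frac2{D-1}\Big)2W,
\]
and the bound follows from~\eqref{e:cyc-tau}. For the last statement take
$r=D+1$ and let $p\to\infty$ in~\eqref{e:chain}.
\end{proof}

In particular, a $D$-regular graph has cyclic cover time at most
$(2+O(1/D))n^2$.

We finish with the worst case over all graphs of a given order.
Brightwell and Winkler~\cite{BW} showed that a lollipop maximises the
hitting time, and Feige~\cite{F1} showed that it maximises the cover time
asymptotically.

\begin{corollary}\label{c:feige}
The largest cover time and the largest cyclic cover time of a connected
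graph on $n$ vertices are both $\frac4{27}n^3+O(n^2)$.
\end{corollary}

\begin{proof}
The lower bound is~\eqref{e:lollipop} with $\ell=\lfloor n/3\rfloor$ and
$r=n-\ell$. For the upper bound we may assume that $n\ge60$. Let $d'_v$
be the number of edges at $v$ which are not bridges.
By~\eqref{e:bridges} and Lemma~\ref{l:bridgeless},
\[
\tau(G)\le\sum_i\big(\tau(G_i)+2\big)
\le\sum_v\min\Big\{2,\frac6{d'_v+1}\Big\}.
\]
Suppose that $y$ vertices have $d'_v>n/20$ and that $z$ vertices have
$3\le d'_v\le n/20$. Then
\[
\tau(G)\le2\Big(n-y-\frac z4\Big)+120\qquad\text{and}\qquad
2m\le y^2+\frac{zn}{10}+6n .
\]
Therefore
\[
\cyc(G)\le\Big(y^2+\frac{zn}{10}\Big)\Big(n-y-\frac z4\Big)+O(n^2).
\]
If $y<n/5$ the product is at most $\frac7{50}n^3<\frac4{27}n^3$. If
$y\ge n/5$, put $q=y+z/4$. Then $y^2+zn/10\le q^2$, so the product is at
most $q^2(n-q)\le\frac4{27}n^3$.
\end{proof}

\section{Open Problems}\label{s:open}

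We have found the best multiple of $W$ in the bound for $\tau$, but not
the best additive constant, which lies between $-4$ and $-3$. Paths and
complete graphs both suggest the following.

\begin{conj}
Every connected simple graph with at least two vertices satisfies
$\tau(G)\le6W-4$.
\end{conj}

\noindent
Gluing two graphs at a vertex lowers the sum of their values of $W$ by at
most $2/3$, so it would be enough to prove this for $2$-connected graphs.
It holds for Hamiltonian graphs, since~\eqref{e:excess} shows that a
Hamilton cycle has length at most $3W-1$.

Theorems~\ref{t:cyc} and~\ref{t:mindeg} deal with the two ends of the
range of minimum degrees, but not with the values in between.

\begin{question}
For fixed $D\ge3$, what is the supremum of $\cyc(G)/(2mW)$ over graphs of
minimum degree at least $D$?
\end{question}

\noindent
The cubic tree with cliques at its leaves has $\tau=6p-6$, so for $D=3$
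the answer is at least $12/5$.

Finally, in that example all spanning trees have the same weight. This
raises the possibility that the careful choice of tree in
Section~\ref{s:trees} is unnecessary.

\begin{question}
Is the expected weight $\sum_eR_e^2$ of a uniformly random spanning tree
always at most $\frac{16}5W$?
\end{question}

\section*{Appendix A: Standard Results}

For the facts about resistance see, for example, Lyons and
Peres~\cite{LP}.

\begin{itemize}
\item \textbf{Resistance as a metric.} Effective resistance satisfies the
triangle inequality. If $z$ is a cut vertex separating $u$ from $v$ then
$R_{uv}=R_{uz}+R_{zv}$. The resistance between two vertices of a block is
the same in the block as in the whole graph.

\item \textbf{Kirchhoff's formula.} A uniformly random spanning tree
contains the edge $e$ with probability $R_e$. Summing over the edges
gives Foster's identity $\sum_eR_e=n-1$.

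\item \textbf{Monotonicity.} Identifying vertices never increases an
effective resistance. For example, let $uv$ be an edge with $d_u=2$ and
$d_v=d\ge2$. Identifying all the other vertices leaves a unit resistance
in parallel with a resistance of $1+1/(d-1)$, so
\begin{equation}\label{e:degree-two}
R_{uv}\ge\frac d{2d-1}>\frac12 .
\end{equation}

\item \textbf{Hitting times.} We have $H(u,v)+H(v,u)=2mR_{uv}$
(see~\cite{CRRST}). The sum of the hitting times round any cyclic
sequence of vertices is unchanged when the sequence is reversed
(see~\cite{CTW}).
\end{itemize}

We also use the following consequence of the description of the join
polyhedron.

\begin{theorem}[Edmonds and Johnson~\cite{EJ}]
Let $G$ be a connected graph with non-negative edge costs $\ell_e$, and
let $Q$ be a set of vertices of even size. Suppose that the numbers
$y_e\ge0$ have sum at least $1$ over the edges leaving $A$, for every set
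of vertices $A$ with $|A\cap Q|$ odd. Then there is a set $J$ of edges
whose set of vertices of odd degree is $Q$, and for which
$\sum_{e\in J}\ell_e\le\sum_e\ell_ey_e$.
\end{theorem}

\section*{Appendix B: Proof of Inequality~\eqref{e:edge}}

Fix the edge $e=uv$, and write $R$, $s$ and $\delta$ for $R_e$, $s_e$ and
$\delta_e$. The shares given by vertices of degrees $2$, $3$ and $4$ are
$\frac12$, $\frac7{48}$ and $\frac9{100}$. Any vertex $z$ of degree at
least $3$ has $t_z\ge2w_z^2$, because $2-w_z\ge2d_zw_z$.

Suppose first that both ends of $e$ have degree at least $3$, so that
$s\le\frac12$. If $R\le\frac12$ then
\begin{equation}\label{e:small}
c_e-3\delta\le R^2+3R\delta-3\delta=s^2+\delta(4R+s-3)
\le s^2\le2w_u^2+2w_v^2\le t_u+t_v .
\end{equation}
If $R\ge\frac12$ then $c_e-3\delta=\phi(R)$, where
\[
\phi(r)=\tfrac12r^2+\tfrac14r+\min\{3r(r-s),r^2\}-3(r-s).
\]
The function $\phi$ is convex on each side of $r=\frac32s$. So its
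maximum on $[\frac12,1]$ is attained at $\frac12$, at $1$, or at
$\frac32s$. The calculation in~\eqref{e:small} shows that
$\phi(\frac12)\le t_u+t_v$. Next,
\[
\phi(1)\le3s-\tfrac54=\big(3w_u-\tfrac58\big)+\big(3w_v-\tfrac58\big).
\]
Each bracket equals $\frac18<\frac7{48}$ for degree $3$, and is negative
for larger degrees. Lastly,
\[
\phi\big(\tfrac32s\big)=\tfrac{27}8s^2-\tfrac98s
\le\tfrac98w_u(6w_u-1)+\tfrac98w_v(6w_v-1).
\]
Each term on the right equals $\frac9{64}<\frac7{48}$ for degree $3$,
equals $\frac9{200}<\frac9{100}$ for degree $4$, and is at most zero for
larger degrees. This proves~\eqref{e:edge} for such edges.

Now suppose that $d_u=2$ and $d_v=d\ge2$. By~\eqref{e:degree-two} we have
$\frac12<\frac d{2d-1}\le R\le1$. So
\[
c_e-3\delta=\psi(R)+1+3w_v,\qquad\text{where}\qquad
\psi(r)=\tfrac32r^2-\tfrac{11}4r .
\]
As $t_u=\frac12$, we must show that $\psi(R)\le t_v-3w_v-\frac12$. The
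function $\psi$ is convex, with $\psi(\frac12)=-1$ and $\psi(1)=-\frac54$.
In particular $\psi(R)\le-1$. This is enough when $d=2$ or $d\ge5$, since
then $t_v-3w_v-\frac12\ge-1$. In the two remaining cases we have
\begin{align*}
\psi(R)&\le\psi\big(\tfrac35\big)=-\tfrac{111}{100}
<-\tfrac{53}{48}=t_v-3w_v-\tfrac12&&\text{if $d=3$,}\\
\psi(R)&\le\psi\big(\tfrac47\big)=-\tfrac{53}{49}
<-\tfrac{101}{100}=t_v-3w_v-\tfrac12&&\text{if $d=4$.}
\end{align*}
So~\eqref{e:edge} holds for every edge.\qed

\end{document}
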